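# A short proof of the classification of parabolic $\mathrm{SL}_r$-opers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give elementary proofs of the classification theorems of Biswas, Dumitrescu and Pauly for parabolic opers. The only global tools are Serre duality for line bundles and the residue theorem. Their parametrization in rank $r$ needs a correction when some ramification order is smaller than $r$. We prove the corrected statement, and extend it to even rank and to a range of real weights.

## 1. Introduction

### Setting

We use the definitions of [BDP] and the numbering of its arXiv version. Let $X$ be a compact connected Riemann surface of genus $g\ge1$, with canonical bundle $K$. Let $S\subset X$ be a nonempty finite set of even cardinality, with a real number $c_x>1$ for each $x\in S$. Fix square roots $K^{1/2}$ of $K$ and $\mathbb L$ of $\mathcal O(-S)$. Put $L=K^{1/2}\otimes\mathbb L$ and $M=K^{-1/2}\otimes\mathbb L$. Let
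$$0\to L\to E\to M\to0$$
be the nonsplit extension given by $1\in H^1(K)=\mathbb C$. At $x\in S$, give $L_x$ the parabolic weight $1-\frac1{2c_x}$ and $E_x/L_x$ the weight $\frac1{2c_x}$.

A *connection* on a parabolic bundle is a logarithmic connection with poles on $S$ whose residues preserve the parabolic flags and act on each graded quotient by its weight. Two connections are *equivalent* if they are conjugate by a parabolic automorphism.

The parabolic symmetric power $\operatorname{Sym}^{r-1}E$ has trivial parabolic determinant. An *SL-connection* on it is a connection inducing $d$ on this determinant. For $r=2$, this means inducing $d$ on $\det E=\mathcal O(-S)$. A *parabolic $\mathrm{SL}_r$-oper* is an equivalence class of SL-connections. Write $\mathrm{Op}_r$ for the set of these classes.

Let $N$ be the map $E\to M=L\otimes K^{-1}\subset E\otimes K^{-1}$. It acts on $\operatorname{Sym}^{r-1}E$ as a derivation, also written $N$. Finally, put
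$$\mathcal Q_k=H^0\Big(X,\;K^k\Big(\sum_{x\in S}\big(k-1-\lfloor (k-1)/c_x\rfloor\big)\,x\Big)\Big).$$
In particular, $\mathcal Q_2=H^0(K^2(S))$.

### Results

**Theorem 1** ([BDP, Theorem 4.6]). *The set $\mathrm{Op}_2$ is a nonempty affine space over $H^0(K^2(S))$, with $[\nabla]+q=[\nabla+qN]$.*

**Theorem 2** ([BDP, Theorem 6.4], corrected and extended). *Let $r\ge2$, and assume*
$$\text{each } c_x \text{ is an integer or is greater than } r-1.\tag{$*$}$$
*Then there is a natural bijection*
$$\mathrm{Op}_2\times\bigoplus_{k=3}^r\mathcal Q_k\longrightarrow \mathrm{Op}_r,\qquad([\nabla],q_3,\dots,q_r)\longmapsto\Big[\operatorname{Sym}^{r-1}\nabla+\sum_{k=3}^rq_kN^{k-1}\Big].$$

For the third theorem, let $r$ be odd and all $c_x$ be integers. Let $\rho:Y\to X$ be a connected Galois cover with group $\Gamma$, ramified to order $c_x$ over each $x\in S$ and unramified elsewhere. Let $\mathcal E$ be the equivariant bundle corresponding to $\operatorname{Sym}^{r-1}E$; its construction is recalled in §5. As in [BDP], the opers on $Y$ are the equivalence classes of holomorphic SL-connections on $\mathcal E$.

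**Theorem 3** ([BDP, Theorem 6.3]). *Pullback is a bijection from $\mathrm{Op}_r$ to the set of $\Gamma$-invariant $\mathrm{SL}_r$-opers on $Y$.*

Theorem 6.4 of [BDP] is stated for odd $r$ and integers $c_x$, with $H^0(K^k((k-1)S))$ in place of $\mathcal Q_k$. It agrees with Theorem 2 when all $c_x\ge r$. Otherwise the stated parameter space has the wrong dimension, as §6 shows.

### Previous proofs

The proof of Theorem 1 in [BDP] shows that $E$ is indecomposable, and then applies the Biswas–Logares existence criterion [BL] and Atiyah's theorem on endomorphisms of indecomposable bundles. It then passes through jet bundles to second-order differential operators. The higher-rank results use the parabolic–equivariant correspondence [Bi1], its version for connections, and the classification of opers on $Y$ from [Bi2].

Later, [BDHP, Appendix] recast the definition in terms of filtered sheaves. For a family of rational weights, [BBDHP] identified parabolic opers with an affine space of differential operators. The most recent account I know, [AD, §2], also proves that identification through ramified covers and jet bundles. Logarithmic opers on pointed curves are treated in [Wa]. There transversality is part of the definition, whereas here it has to be proved.

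### What is new

The proofs below use no jet bundles, scalar differential operators, existence criterion or previously known classification of opers. Theorems 1 and 2 use no cover. Three observations replace these tools.

1. The obstruction to a connection on $E$ is a single number, and choosing the second fundamental form cancels it.
2. Each second fundamental form is a nowhere vanishing affine function on the complex affine space of connections. It is therefore the same for all connections. This also forces every automorphism to be a scalar times a unipotent one.
3. In the coordinate $t=z^{1/c_x}$, the parabolic conditions are growth conditions, and the usual gauge-fixing recursion preserves them. One normal form then gives both Theorems 2 and 3.

The correction and extension in Theorem 2 also appear to be new. The extension shows that the formula of [BDP] holds for all real $c_x>r-1$, which answers a question of [BDP, §7] in that range. I make no claim for nonintegral $c_x<r-1$.

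Several ingredients are classical, and we prove them in the form needed. The recursion is that of Drinfeld and Sokolov [DS], based on Kostant's decomposition [Ko]; see also [BD]. The cocycle argument is in the spirit of Gunning [Gu]. Describing parabolic structures by growth is standard [Si]. The nonvanishing of second fundamental forms is proved by the same degree count as in [BDP].

We use the **residue formula**: a bundle $W$ with a logarithmic connection $D$ satisfies $\deg W+\sum_x\operatorname{tr}\operatorname{Res}_xD=0$. This is the residue theorem applied to $Ds/s$, for a nonzero meromorphic section $s$ of $\det W$.

## 2. Proof of Theorem 1

In a local splitting $E=L\oplus M$, an SL-connection is a matrix
$$\begin{pmatrix}\delta&q\\ \lambda&\delta^*\end{pmatrix}.$$
Here $\delta$ is any logarithmic connection on $L$ with residues $1-\frac1{2c_x}$, $q$ is any section of $K^2(S)$, and $\lambda$ is any section of $\operatorname{Hom}(L,M)\otimes K=\mathcal O$. The determinant condition determines $\delta^*$ and gives it the required residues $\frac1{2c_x}$. For a holomorphic 1-form $u$, conjugation by $1+uN$ acts on the first column by
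$$(\delta,\lambda)\longmapsto(\delta+\lambda u,\ \lambda).\tag{1}$$

**Existence.** Cover $X$ by discs $U_a$ over which $E$ splits. The transition maps are $1+u_{ab}N$, and the cocycle $(u_{ab})$ spans $H^1(K)=\mathbb C$. Choose a connection $\delta_a$ as above on each disc. The cocycle $\delta_a-\delta_b$ is cohomologous to $\lambda u_{ab}$ for some $\lambda\in\mathbb C$. After adding holomorphic 1-forms to the $\delta_a$, we have $\delta_a-\delta_b=\lambda u_{ab}$.

By (1), the local connections $\nabla_a$ with first column $(\delta_a,\lambda)$ and $q=0$ agree on $L$. Hence $\nabla_a-\nabla_b=q_{ab}N$ for a cocycle $(q_{ab})$ in $K^2(S)$. Since $\deg K^2(S)>2g-2$, we have $H^1(K^2(S))=0$, so $q_{ab}=q_a-q_b$. The connections $\nabla_a-q_aN$ glue to an SL-connection $\nabla_0$.

**All SL-connections have the same $\lambda\neq0$.** By (1), $\lambda(\nabla)$ is a global holomorphic function, hence a number. If it were zero, $\nabla$ would preserve $L$. This contradicts the residue formula, because
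$$\deg L+\sum_{x\in S}\Big(1-\frac1{2c_x}\Big)=g-1+\frac12\sum_{x\in S}\Big(1-\frac1{c_x}\Big)>0.$$
So $\nabla\mapsto\lambda(\nabla)$ is an affine function without zeros on a complex affine space. It is therefore constant.

**Automorphisms.** A parabolic automorphism induces a map $L\to M$ vanishing on $S$. This map is zero, since $\deg K^{-1}(-S)<0$. The automorphism thus acts on $L$ and $M$ by constants $a_1,a_2$, and conjugation by it multiplies $\lambda$ by $a_2/a_1$. Hence $a_1=a_2$. Up to scalars, the automorphisms are exactly the maps $1+uN$ with $u\in H^0(K)$. They all commute with $N$.

**Conclusion.** For any SL-connection $\nabla$, the difference $\nabla-\nabla_0$ acts on $L$ as a holomorphic 1-form $\omega$. Conjugating $\nabla$ by $1+uN$ replaces $\omega$ by $\omega+\lambda u$, which vanishes for exactly one $u$. So each class contains exactly one connection $\nabla_0+qN$ with $q\in H^0(K^2(S))$. The action in Theorem 1 is well defined because automorphisms commute with $N$, and we have just shown that it is simply transitive. ∎

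## 3. Parabolic conditions as growth conditions

Let $z$ be a coordinate centred at $x\in X$. Put $c=c_x$ if $x\in S$ and $c=1$ otherwise. Fix a branch of $\log z$ and set $t=z^{1/c}$.

Near $x$, a parabolic bundle has a holomorphic frame $(e_j)$ adapted to its parabolic flag, with weights $\alpha_j\in[0,1)$. The weights are zero if $x\notin S$. We call $\varepsilon_j=z^{-\alpha_j}e_j$ a *normalized frame*.

Monomials in a normalized frame form a normalized frame of the parabolic symmetric power. This restates the definition of that power: weights add, and a generator $e$ of weight $\alpha\ge1$ is replaced by $e/z$, of weight $\alpha-1$.

Let a meromorphic endomorphism have matrices $T^e$ and $T$ in the frames $e$ and $\varepsilon$. Let a meromorphic connection be $d+R\,dz/z$ and $d+A\,dt$ in these frames. Then
$$T_{ij}=z^{\alpha_i-\alpha_j}T^e_{ij},\qquad tA_{ij}=c\,z^{\alpha_i-\alpha_j}(R-\operatorname{diag}\alpha)_{ij}.\tag{2}$$
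Since $|\alpha_i-\alpha_j|<1$, the matrix $T$ is bounded exactly when $T^e$ is holomorphic and $T^e_{ij}(0)=0$ for $\alpha_i<\alpha_j$. Likewise, $tA\to0$ at $x$ exactly when $R$ is holomorphic and $(R(0)-\operatorname{diag}\alpha)_{ij}=0$ for $\alpha_i\le\alpha_j$. In other words,
$$\text{the endomorphism is parabolic}\iff T\text{ is bounded},\qquad\text{the connection is parabolic}\iff tA\to0.\tag{3}$$

Say that a germ $f$ has *degree $k$* if $f\,dt^k$ is a single-valued meromorphic $k$-differential. Equivalently, $f=\sum_{n\ge n_0}a_nt^{nc-k}$. Among these germs, define:

- $B_k$: the bounded ones, that is, those with all exponents $\ge0$;
- $C_k$: those with $tf\to0$, that is, those with all exponents $>-1$.

Clearly
$$B_k\subset C_k,\qquad B_kC_l\subset C_{k+l},\qquad \tfrac d{dt}B_k\subset C_{k+1}.\tag{4}$$
Our only use of $(*)$ is that
$$C_k=B_k\qquad\text{for }2-r\le k\le r-1.\tag{5}$$
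Indeed, an exponent in $(-1,0)$ would give $k-1<nc<k$. Then $c$ is not an integer and $c\le|nc|<r-1$, contrary to $(*)$.

The term $t^{nc-k}dt^k=c^{-k}z^{n-k}dz^k$ has its coefficient in $C_k$ exactly when $n\ge\lfloor(k-1)/c\rfloor+1$. Hence, for $k\ge1$,
$$\mathcal Q_k=\{\text{global meromorphic differentials }f\,dt^k\text{ with }f\in C_k\text{ at every point}\}.\tag{6}$$

## 4. The normal form

Fix $\lambda\ne0$. Define constant $r\times r$ matrices by
$$J\varepsilon_j=\varepsilon_{j-1},\qquad F\varepsilon_j=\lambda\,j(r-j)\,\varepsilon_{j+1},$$
where $\varepsilon_0=\varepsilon_{r+1}=0$. In this section we also allow $S=\emptyset$ when $g\ge2$, so that the result applies to $Y$.

**Proposition.** *Assume $(*)$. Let $V$ be a parabolic bundle of rank $r$ with a connection $D_0$ and a meromorphic section $N$ of $\operatorname{End}V\otimes K^{-1}$. Suppose that near every point there is a normalized frame in which*
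$$N=J/dt,\qquad D_0=d+(F+\text{upper triangular})\,dt.\tag{7}$$
*Then every connection on $V$ with the same determinant connection as $D_0$ is equivalent to exactly one connection*
$$D_0+\sum_{k=2}^rq_kN^{k-1},\qquad q_k\in\mathcal Q_k.\tag{8}$$

By (3) and (6), each expression (8) is a connection on $V$. It has the same determinant connection as $D_0$ because $N$ is nilpotent.

*Proof.* Let $V_j=\ker N^j$, the subbundle spanned locally by $e_1,\dots,e_j$, and put $G_j=V_j/V_{j-1}$. The *$p$-th diagonal* of a matrix consists of the entries $(i,j)$ with $j-i=p$.

Since $N$ is single-valued, (2) and (7) give $\alpha_j-\alpha_{j+1}\equiv-1/c\pmod{\mathbb Z}$. By (2) and (3), germs of parabolic endomorphisms are therefore the matrices whose $p$-th diagonal lies in $B_p$ for every $p$. Germs of connections are given by the matrices whose $p$-th diagonal lies in $C_{p+1}$ for every $p$.

**Step 1: triangularity.** Consider a global meromorphic differential $f\,dt^k$ whose coefficient $f$ is bounded at every point. If $k=0$, it is constant. If $k<0$, it is a section of $K^k(-S)$, which has negative degree, so it is zero.

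Let the lowest nonzero diagonal of a global parabolic automorphism be the $p$-th. Its entries $f$ describe globally defined maps $G_j\to G_{j-p}$. Off $S$, the map $N$ identifies $G_{j-p}$ with $G_j\otimes K^p$, so each $f\,dt^p$ is a global differential. By the preceding paragraph, every automorphism is upper triangular with constant diagonal.

For a connection $D$, apply the same argument to $D-D_0$. Now the differentials are $f\,dt^{p+1}$, and for $p\le-1$ their coefficients are bounded by (5). So the matrix of $D$ vanishes below the subdiagonal, and its subdiagonal entries are global constants $\lambda_1(D),\dots,\lambda_{r-1}(D)$.

**Step 2: the subdiagonal is always $F$.** Put $\mu_j=\deg G_j+\sum_{x\in S}\alpha_j(x)$. By (2) and (7), the meromorphic map $N:G_{j+1}\otimes K\to G_j$ has order $1-1/c-\alpha_j+\alpha_{j+1}$ at each point. Summing these orders gives
$$\mu_j-\mu_{j+1}=2g-2+\sum_{x\in S}(1-1/c_x)>0.$$
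The residue formula gives $\mu_1+\dots+\mu_r=0$. Hence $\mu_1+\dots+\mu_j>0$ for $0<j<r$. By the residue formula again, no connection preserves such a $V_j$.

Thus the affine function $D\mapsto\lambda_j(D)$ has no zero, and so it is constant. Every connection therefore has subdiagonal $F$.

Conjugation by an automorphism with diagonal $(a_1,\dots,a_r)$ multiplies $\lambda_j$ by $a_{j+1}/a_j$. So every automorphism is a scalar times a unipotent upper triangular one.

**Step 3: local gauge fixing.** Near a point, write $D_0=d+(F+A)\,dt$ and $D=d+(F+\tilde A)\,dt$, with $A$ and $\tilde A$ upper triangular. We claim that there is a unique pair of germs
$$h=1+h_1+\dots+h_{r-1},\qquad P=\sum_{k=1}^rf_kJ^{k-1}$$
such that $hDh^{-1}=D_0+P\,dt$. Here $h_p$ is supported on the $p$-th diagonal with entries in $B_p$, and $f_k\in C_k$. The equation to be solved is
$$[F,h]+P=h\tilde A-Ah-\frac{dh}{dt}-P(h-1).\tag{9}$$
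Both sides are upper triangular. For $0\le p\le r-1$, the $p$-th diagonal of the left side is $[F,h_{p+1}]+f_{p+1}J^p$, where $h_r=0$. The $p$-th diagonal of the right side involves only the earlier unknowns $h_1,\dots,h_p$ and $f_1,\dots,f_p$. By induction and (4), its entries lie in $C_{p+1}$.

Consider the linear map $(H,f)\mapsto[F,H]+fJ^p$, where $H$ is a constant matrix on the $(p+1)$-th diagonal and $f\in\mathbb C$. Its target is the space of constant matrices on the $p$-th diagonal. Source and target both have dimension $r-p$.

This map is injective. Suppose $[F,H]+fJ^p=0$. Multiplying by $F^p$ and taking the trace gives $f\operatorname{tr}(F^pJ^p)=0$. That trace is $\lambda^p$ times a positive integer, so $f=0$. Then $H$ commutes with $F$ and kills $\varepsilon_1$, which is a cyclic vector for $F$. So $H=0$.

The map is therefore invertible, and (9) determines $h_{p+1}$ and $f_{p+1}$ uniquely, with entries in $C_{p+1}$. By (5), the entries of $h_{p+1}$ lie in $B_{p+1}$. This proves the claim. The inverse of $h$ is a polynomial in $h$, so $h$ is a parabolic automorphism.

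**Step 4: gluing.** The conditions in Step 3 do not depend on the frame or the coordinate. They say that $h$ is a parabolic automorphism preserving each $V_j$ and inducing the identity on each $G_j$, and that $hDh^{-1}-D_0=\sum_{k=1}^rq_kN^{k-1}$. By uniqueness, the local solutions glue, and $q_k\in\mathcal Q_k$ by (6).

Since $\det h=1$, the determinant connections of $D$ and $D_0$ differ by $rq_1$. So $q_1=0$, and $D$ is equivalent to a connection (8). By Step 2, every equivalence is realized by a unipotent upper triangular automorphism. The uniqueness in Step 3 then shows that this connection (8) is unique. ∎

## 5. Proofs of Theorems 2 and 3

**Proof of Theorem 2.** Take $\nabla_0$ and $\lambda$ from §2. Near any point, choose a section $e_2$ of $E$ whose image $\bar e_2$ generates $M$. Put $e_1=\bar e_2\otimes dz/c\in L$. The corresponding normalized frame $(\xi,\eta)$ satisfies
$$N\xi=0,\qquad N\eta=\xi/dt,\qquad\nabla_0\xi\equiv\lambda\eta\,dt\pmod{\xi}.$$
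Put $V=\operatorname{Sym}^{r-1}E$ and $D_0=\operatorname{Sym}^{r-1}\nabla_0$. By (3), $D_0$ is a connection on $V$. It is an SL-connection because the parabolic determinant of $V$ is a power of that of $E$. By the Leibniz rule, (7) holds in the normalized frame
$$\varepsilon_j=\xi^{r-j}\eta^{j-1}/(j-1)!.$$
So the connections (8) represent each element of $\mathrm{Op}_r$ exactly once.

The map in Theorem 2 is well defined because the automorphisms of $E$ commute with $N$. Since $\operatorname{Sym}^{r-1}(\nabla_0+q_2N)=D_0+q_2N$, it sends $([\nabla_0+q_2N],q_3,\dots,q_r)$ to the class of (8). By Theorem 1, it is bijective. ∎

**Proof of Theorem 3.** Now $t$ is a holomorphic coordinate at a point $y\in Y$ over $x$, and $\rho$ is given by $z=t^c$. At $x\in S$, the weights of $V$ satisfy $\alpha_j\equiv(2j-r-1)/(2c)\pmod{\mathbb Z}$. Since $r$ is odd, $c\alpha_j$ is an integer. So $\varepsilon_j=t^{-c\alpha_j}e_j$ is single-valued on $Y$.

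The bundle $\mathcal E$ is $\rho^*V$ away from $\rho^{-1}(S)$, extended by declaring $(\varepsilon_j)$ to be a holomorphic frame. This is the bundle of [Bi1]: the order of vanishing of $e_j$ in $\mathcal E$ is $c$ times its weight.

A meromorphic function $f(t)$ with $tf\to0$ is holomorphic. So by (3), connections and automorphisms of $V$ pull back to holomorphic ones on $\mathcal E$. Thus pullback is defined on opers.

The pullbacks of $D_0$ and $N$ still satisfy (7). Also $Y$ has genus at least $2$, because it is a ramified cover of a surface of genus at least $1$. The Proposition therefore applies on $Y$ with no parabolic points. Every oper on $Y$ has a unique representative
$$\rho^*D_0+\sum_{k=2}^r\tilde q_k(\rho^*N)^{k-1},\qquad\tilde q_k\in H^0(Y,K_Y^k).$$

The group $\Gamma$ fixes $\rho^*D_0$ and $\rho^*N$. By uniqueness, the oper is invariant exactly when all the $\tilde q_k$ are invariant. An invariant meromorphic differential on $Y$ is the pullback of a meromorphic differential $f\,dt^k$ on $X$. It is holomorphic on $Y$ exactly when $tf\to0$ at every point. By (6),
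$$H^0(Y,K_Y^k)^\Gamma=\rho^*\mathcal Q_k.\tag{10}$$
So pullback matches the normal forms on $X$ bijectively with the normal forms of the invariant opers on $Y$. ∎

Steps 1 and 2 also show that every SL-connection on $\mathcal E$ is an oper in the usual sense. It maps each $V_j$ into $V_{j+1}\otimes K_Y$ and induces isomorphisms on the graded pieces.

## 6. Why the correction is necessary

The derivation of [BDP, Theorem 6.4] uses $H^0(X,K^k((k-1)S))$ in place of $\mathcal Q_k$ in (10). This fails when $k>c_x$ for some $x$. For example, if $z=t^2$, then $dz^3/z^2=8\,dt^3/t$ has a pole. For integers $c_x$, our pole order equals $\lfloor k(1-1/c_x)\rfloor$, the classical order for differentials on an orbifold; compare [ALS, §5].

By Theorem 2 and Riemann–Roch,
$$\dim\mathrm{Op}_r=(r^2-1)(g-1)+\sum_{x\in S}\sum_{p=1}^{r-1}\big(p-\lfloor p/c_x\rfloor\big).$$
The parameter space stated in [BDP] has the dimension obtained by omitting the terms $\lfloor p/c_x\rfloor$. This is strictly larger as soon as some integer $c_x$ is less than $r$. For $g=1$, $|S|=2$, $c_x=2$ and $r=3$, the true dimension is $4$ and the stated one is $6$.

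No other choice of parametrization can repair this. By Step 3, the $q_k$ depend polynomially on the connection. A continuous family of pairwise inequivalent SL-connections over the larger space would therefore give a continuous injection into a vector space of smaller dimension, which is impossible.
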